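\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\partial}
\newcommand\dd{\,\mathrm{d}}
\newcommand\NO[1]{\|#1\|}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\ee{\mathbf{e}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Planar Binary Trees and Observables of the Klein--Gordon Field\\ at Arbitrarily Large Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
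For the equation $(\Box+m^2)\varphi+\lambda\varphi^2=0$, Harrivel expressed the observables on one time slice in terms of the Cauchy data on another, by a power series in $\lambda$ indexed by planar binary trees. His lower bound for the radius of convergence is inversely proportional to the elapsed time. We prove a lower bound that does not depend on time. In two or more space dimensions it follows from a known scattering theorem. In one dimension, where we take data in a weighted Sobolev space, the field can decay more slowly than a free wave when $\lambda$ is complex. The main step is global existence of small complex-valued solutions of the one-dimensional Klein--Gordon equation with a polynomial nonlinearity.
\end{abstract}

\section*{Introduction}

We consider the interacting Klein--Gordon field
\begin{equation}\label{E}\tag{$E_\lambda$}
(\Box+m^2)\varphi+\lambda\varphi^2=0
\end{equation}
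on $\R^{1+n}$, with $\Box=\D_t^2-\Delta$ and $m>0$. After rescaling we may take $m=1$, and we put $P=\Box+1$. The Cauchy data on the slice $\Sigma_s=\{t=s\}$ are written $\varphi[s]=(\varphi(s),\D_t\varphi(s))$. Each solution $\psi$ of $P\psi=0$ defines an observable
\[
\mc I_{\psi,s}(\varphi)=\int_{\Sigma_s}\bigl(\D_t\psi\,\varphi-\psi\,\D_t\varphi\bigr)\dd x .
\]
It is independent of $s$ for a free field, but not for an interacting one. The problem is then to compute $\mc I_{\psi,0}(\varphi)$ from the data $d=\varphi[s]$.

Harrivel \cite{Ha} solved it by a series
\begin{equation}\label{S}\tag{$\mc S$}
\sum_{N\ge0}(-\lambda)^N S_N(\psi,s,d),
\end{equation}
where $S_N$ is a sum of Feynman integrals over the planar binary trees with $N$ internal vertices. For $q>n/2$ and $0\le s\le T$, he proved that the radius of convergence is at least
\[
\bigl(CT\,[\NO{\varphi(s)}_{H^q}+\NO{\D_t\varphi(s)}_{H^q}]\bigr)^{-1},
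\]
and that the sum is $\mc I_{\psi,0}(\varphi)$ when $|\lambda|T\NO{\varphi}_{C^2([0,T],H^q)}$ is small. For a given coupling and given data, this covers only a bounded interval of time.

Our purpose is to remove $T$ from both conclusions. Let $X=H^q\times H^{q-1}$ if $n\ge2$, and let $X$ be the weighted Sobolev space \eqref{X} if $n=1$.

\begin{maintheorem}
Let $n\ge1$ and let $q>n/2$ be an integer. There is $c=c(n,q)>0$ such that the following holds for all $s\ge0$, all $d\in(H^q\times H^{q-1})\cap X$, and all free waves $\psi$ with data in $H^{1-q}\times H^{-q}$.
\begin{enumerate}
\item The radius of convergence of \eqref{S} is at least $c/\NO{d}_X$.
\item If $\lambda\in\C$ and $|\lambda|\NO{d}_X<c$, the solution of \eqref{E} with $\varphi[s]=d$ is global, and the sum of \eqref{S} is $\mc I_{\psi,0}(\varphi)$.
\end{enumerate}
\end{maintheorem}

For $n=1$ we also bound the rate of convergence, with a loss $s^\delta$ for any $\delta>0$, and we show that $\delta=0$ is impossible.

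H\'elein \cite{He}, continuing joint work with Harrivel, extended the construction of \cite{Ha} to analytic nonlinearities and rougher solutions. His result is again for short times, and he raised the question of infinite time intervals. When small solutions scatter, analyticity in the data can be expected to persist for all times; see Carles and Gallagher \cite{CG}. For \eqref{E} with $n\ge2$, the required global theorem is due to Schottdorf \cite{Sc}, and that case of our theorem is a corollary of his. The new case is $n=1$.

In one dimension, small localized \emph{real} solutions are global and undergo modified scattering; see Delort \cite{De}, Lindblad and Soffer \cite{LS}, and Hayashi and Naumkin \cite{HN}. This says nothing about the radius of convergence, which depends on complex values of $\lambda$. For general quadratic nonlinearities and data of size $\varepsilon$, the known lifespan is exponential in $\varepsilon^{-2}$ for localized data \cite{MTT}, and of order $\varepsilon^{-4}$ without localization \cite{HIT}. Lifespans of these sizes correspond to radii of order $(\log s)^{-1/2}$ and $s^{-1/4}$, which still tend to zero.

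The difficulty is the following. Along a timelike ray with proper time $\rho$, the field $\lambda\varphi$ behaves like $\rho^{-1/2}(z_++z_-)$, where
\[
z_\pm'=\pm i\Bigl(1-\frac{5z_+z_-}{3\rho}\Bigr)z_\pm .
\]
For a real field, $z_-=\overline{z_+}$ and both moduli are constant. For a complex field only the product $z_+z_-$ is constant, and one factor may grow like $\rho^\gamma$ with $\gamma>0$. The usual energy estimate, even after a normal form, then gives a bound of the type $\exp(C\rho^{2\gamma})$. We show that the linearized flow nevertheless grows more slowly than a small power of $\rho$. This yields global existence of small complex solutions of $Pu+F(u)=0$ for every polynomial $F$ vanishing to second order (Theorem \ref{global}). To our knowledge this is new for both $F=u^2$ and $F=u^3$.

The closest result is that of Masaki, Segata and Uriya \cite{MSU}, for the integrable AKNS Schr\"odinger system, which has the same limiting ODE. They overcome the slow decay by taking exponentially weighted data and letting the radius of analyticity of the profile decrease. We need only finitely many weights and derivatives, and no integrability. Our proof uses Klainerman's hyperboloids \cite{Kl}, normal forms in the spirit of Shatah \cite{Sh}, and the reduction to an ODE of \cite{De,LS}. A splitting of a linearized flow into low and high frequencies on successive time intervals, with a corrected energy at high frequencies, appears in the work of Shen and Wu \cite{SW} on the Schr\"odinger equation. There the amplitudes are large but bounded in time. Here they grow, and the low frequencies require a different argument.

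Section 1 fixes the function spaces and recalls the first order correction. Section 2 defines the series and states the results in full. Section 3 contains the proofs, except for an estimate outside the light cone, which is proved in the appendix.

\section{Perturbative Calculus: First Terms}

\subsection{Function spaces}

All functions are complex-valued, and the pairing $\jb{\cdot,\cdot}$ is bilinear. We write $\jb x=(1+|x|^2)^{1/2}$ and
\[
\mc H^k=H^k\times H^{k-1},\qquad \mc E^k(I)=C(I,H^k)\cap C^1(I,H^{k-1}).
\]
In particular $\NO{(f,g)}_{\mc H^1}^2=\int(|f|^2+|\nabla f|^2+|g|^2)$. Fix an integer $q>n/2$. A \emph{test function} is a solution $\psi\in\mc E^{1-q}(\R)$ of $P\psi=0$. This includes the test functions of \cite{Ha}, and $\mc I_{\psi,t}$ is a continuous linear function of $\varphi[t]\in\mc H^q$. We put $X=\mc H^q$ if $n\ge2$. If $n=1$, the space $X$ is defined by the norm
\begin{equation}\label{X}
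\NO{(f,g)}_X=\sum_{j\le8}\NO{\jb x^9\D_x^jf}_{L^2}+\sum_{j\le7}\NO{\jb x^9\D_x^jg}_{L^2}.
\end{equation}
These exponents have not been optimized.

We use the standard local theory. If $F$ is a polynomial with $F(0)=0$, the equation $Pu+F(u)=0$ with data in $\mc H^q$ has a unique maximal solution in $\mc E^q$, and this solution continues as long as it remains bounded in $L^\infty$.

\subsection{The free field and the first correction}

Fix $s\ge0$ and $d=(f,g)\in\mc H^q$. With $\omega=(1-\Delta)^{1/2}$, put
\[
\varphi_\bullet(t)=\cos((t-s)\omega)f+\frac{\sin((t-s)\omega)}{\omega}g,\qquad
\mc Gh(t)=\int_t^s\frac{\sin((\tau-t)\omega)}{\omega}h(\tau)\dd\tau .
\]
Then $P\mc Gh=h$ and $(\mc Gh)[s]=0$. Hence \eqref{E} with $\varphi[s]=d$ is equivalent to
\begin{equation}\label{duhamel}
\varphi=\varphi_\bullet-\lambda\mc G(\varphi^2).
\end{equation}
For $w\in\mc E^q([0,s])$ with $Pw\in C([0,s],H^{q-1})$, Green's formula reads
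\begin{equation}\label{green}
\mc I_{\psi,0}(w)=\mc I_{\psi,s}(w)+\int_0^s\jb{\psi,Pw}\dd t .
\end{equation}
So the first two terms of $\mc I_{\psi,0}(\varphi)$ are $\mc I_{\psi,s}(\varphi)$ and $-\lambda\int_0^s\jb{\psi,\varphi_\bullet^2}\dd t$. The higher terms come from iterating \eqref{duhamel}.

\section{Planar Binary Trees}

A planar binary tree is either a single leaf $\bullet$, or the tree $B_+(b_1,b_2)$ obtained by joining an ordered pair of trees to a new root. Let $|b|$ be the number of internal vertices of $b$.

\begin{deff}
Starting from $\varphi_\bullet$, define $\varphi_{B_+(b_1,b_2)}=\mc G(\varphi_{b_1}\varphi_{b_2})$, and put
\[
S_N(\psi,s,d)=\sum_{|b|=N}\mc I_{\psi,0}(\varphi_b).
\]
\end{deff}

These are Harrivel's coefficients. In his Feynman rules, a leaf paired with the data gives $\varphi_\bullet$ restricted to $t\le s$, an inner edge gives $\mc G$, and the root is integrated against $\psi$ over $t>0$. His term $\jb{\Psi(b)\overleftrightarrow{\D_s}^{\otimes\NO b},(\varphi,\dots,\varphi)}$ is therefore $\mc I_{\psi,s}(\varphi)$ for $b=\bullet$, and $\int_0^s\jb{\psi,\varphi_{b_1}\varphi_{b_2}}\dd t$ for $b=B_+(b_1,b_2)$. By \eqref{green}, it equals $\mc I_{\psi,0}(\varphi_b)$ in both cases.

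\begin{theorem}\label{main}
There is $c=c(n,q)>0$ such that, for all $s\ge0$, all test functions $\psi$ and all $d\in\mc H^q\cap X$, the following holds.
\begin{enumerate}
\item The radius of convergence of \eqref{S} is at least $c/\NO d_X$.
\item If $\lambda\in\C$ and $|\lambda|\NO d_X<c$, the solution of \eqref{E} with $\varphi[s]=d$ belongs to $\mc E^q(\R)$, and
\[
\sum_{N\ge0}(-\lambda)^NS_N(\psi,s,d)=\mc I_{\psi,0}(\varphi).
\]
\item If $n=1$ and $\delta>0$, there are $c_\delta,C_\delta>0$, depending only on $\delta$, such that for all $N\ge0$
\begin{align*}
|S_N(\psi,s,d)|&\le C_\delta\jb s^{\delta}\,\NO{\psi[0]}_{\mc H^0}\NO d_X\bigl(\NO d_X/c_\delta\bigr)^N,\\
\Bigl\|\sum_{|b|=N}\varphi_b(0)\Bigr\|_{L^\infty}&\le C_\delta\jb s^{-1/2+\delta}\,\NO d_X\bigl(\NO d_X/c_\delta\bigr)^N .
\end{align*}
\end{enumerate}
\end{theorem}

The one-dimensional case rests on the following result.

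\begin{theorem}\label{global}
Let $n=1$, let $F(u)=\sum_{k\ge2}c_ku^k$ be a polynomial with complex coefficients, and let $\delta>0$. There are $\varepsilon_0,C>0$ such that, for all complex data with $\varepsilon=\NO d_X\le\varepsilon_0$, the solution of
\[
Pu+F(u)=0,\qquad u[0]=d,
\]
is global and satisfies
\begin{equation}\label{decay}
\NO{u[t]}_{\mc H^1}+\jb t^{1/2}\NO{u(t)}_{L^\infty}\le C\varepsilon\jb t^\delta\qquad(t\in\R).
\end{equation}
\end{theorem}

\begin{prop}\label{sharp}
Let $n=1$ and let $d\ne0$ be real, smooth and compactly supported. If $r>0$ is small enough and $\lambda=re^{i\pi/4}$, there is $\gamma>0$ such that the solution of \eqref{E} with $\varphi[0]=d$ satisfies, for large $t$,
\[
\NO{\varphi(t)}_{L^2}\ge t^\gamma,\qquad \NO{\varphi(t)}_{L^\infty}\ge t^{-1/2+\gamma}.
\]
Consequently \eqref{decay} for $F=u^2$, and both estimates of Theorem \ref{main}(iii), are false for $\delta=0$.
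\end{prop}

\begin{remark}
For $n=1$ we ask more of the data than \cite{Ha} does. The weighted norm is taken on the slice where the data are given, and it is not conserved. Also, we sum the trees of equal size before taking absolute values, and make no claim about $\sum_b|\lambda|^{|b|}|\mc I_{\psi,0}(\varphi_b)|$.
\end{remark}

For real fields one can dispense with weights by using a summation method. This gives a quantity that is conserved for all time along a fixed solution.

\begin{prop}\label{summable}
Let $n=1$ and $\lambda\in\R$. Let $\varphi$ be a real solution of \eqref{E} with $\varphi[0]\in\mc H^q$ and $|\lambda|\NO{\varphi[0]}_{\mc H^1}\le1/8$. Then $\varphi$ is global and, for all $s\ge0$ and all test functions $\psi$,
\[
\lim_{\kappa\downarrow0}\sum_{N\ge0}\frac{(-\lambda)^NS_N(\psi,s,\varphi[s])}{\Gamma(1+\kappa N)}=\mc I_{\psi,0}(\varphi).
\]
\end{prop}

\begin{remark}
Theorem \ref{global} also covers the interaction $\lambda\varphi^p$ for $n=1$ and any integer $p\ge2$. Putting $u=\lambda^{1/(p-1)}\varphi$ in the argument of Section \ref{radius} shows that the series over planar $p$-ary trees has radius at least $(c_p/\NO d_X)^{p-1}$, with $c_p>0$ independent of $s$.
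\end{remark}

\section{Proof of the main theorem}

\subsection{Radius of convergence}\label{radius}

We first reduce the problem to global existence. The identification of a tree series with a Taylor series is classical; compare \cite{Ha2}.

\begin{lemma}\label{holo}
Fix $s\ge0$ and $d\in\mc H^q$. Let $\mc O$ be the set of $\lambda\in\C$ for which \eqref{E} has a solution $\varphi_\lambda\in\mc E^q([0,s])$ with $\varphi_\lambda[s]=d$. Then $\mc O$ is open and contains $0$. The map $\lambda\mapsto\varphi_\lambda$ is holomorphic from $\mc O$ to $\mc E^q([0,s])$, and its Taylor series at $0$ is $\sum_N(-\lambda)^N\sum_{|b|=N}\varphi_b$.
\end{lemma}

\begin{proof}
Since $H^q$ is an algebra, $(\lambda,\varphi)\mapsto\varphi-\varphi_\bullet+\lambda\mc G(\varphi^2)$ is a continuous polynomial map. Its derivative in $\varphi$ is the identity plus the Volterra operator $w\mapsto2\lambda\mc G(\varphi w)$. The $k$-th power of this operator has norm at most $C^k/k!$, so the derivative is invertible. The implicit function theorem and uniqueness give openness and holomorphy. Comparing powers of $\lambda$ in \eqref{duhamel} gives the recursion that defines the $\varphi_b$.
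\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{global}]
The function $u=\lambda\varphi$ solves $Pu+u^2=0$ with $u[s]=\lambda d$. We claim that it is global when $\NO{\lambda d}_X<c$. By time translation, $c$ will not depend on $s$.

For $n=1$ the claim is Theorem \ref{global} with $\delta=1/100$, together with the continuation criterion in $\mc H^q$. For $n\ge2$ we use \cite[Theorem 1]{Sc}. It states in particular that a system $Pu_j=Q_j(u_1,\dots,u_K)$, with $Q_j$ homogeneous quadratic polynomials, has a global solution in $\mc E^q(\R)$ for small data in $\mc H^q$, provided that $q\ge\max(\frac12,\frac{n-2}2)$. We apply it to $(\operatorname{Re}u,\operatorname{Im}u)$.

Thus $\mc O$ contains the disc $|\lambda|<c/\NO d_X$. By Lemma \ref{holo}, $\lambda\mapsto\mc I_{\psi,0}(\varphi_\lambda)$ is holomorphic there, with Taylor series \eqref{S}. This proves (i) and (ii). For (iii), let $c_\delta$ be the constant $\varepsilon_0$ of Theorem \ref{global}. On the circle $|\lambda|=c_\delta/\NO d_X$ we have
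\[
\NO{\varphi_\lambda[0]}_{\mc H^1}+\jb s^{1/2}\NO{\varphi_\lambda(0)}_{L^\infty}\le C\NO d_X\jb s^\delta,
\]
and Cauchy's inequalities give the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{summable}]
For real solutions of $Pu+u^2=0$, the energy $\NO{u[t]}_{\mc H^1}^2+\frac23\int u^3$ is conserved, and $|\int u^3|\le\NO{u[t]}_{\mc H^1}^3$. Suppose that $\NO{u[t_0]}_{\mc H^1}\le1/4$. As long as $\NO{u[t]}_{\mc H^1}\le1/2$, we get $\frac23\NO{u[t]}_{\mc H^1}^2\le\frac76\NO{u[t_0]}_{\mc H^1}^2$. By continuity, $u$ is global and $\NO{u[t]}_{\mc H^1}\le2\NO{u[t_0]}_{\mc H^1}$.

It follows that $\varphi$ is global and $|\lambda|\NO{\varphi[s]}_{\mc H^1}\le1/4$. The same argument, started at time $s$ with $d=\varphi[s]$, shows that $\mc O$ contains the segment $[0,\lambda]$. We conclude by Lemma \ref{holo} and Mittag-Leffler's theorem \cite{Har}: if a function is holomorphic near $[0,\lambda]$ and has Taylor coefficients $a_N$ at $0$, then $\sum_Na_N\lambda^N/\Gamma(1+\kappa N)$ tends to its value at $\lambda$ as $\kappa\downarrow0$.
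\end{proof}

\subsection{Hyperbolic coordinates}

We turn to Theorem \ref{global}. We may assume that $\delta\le1/100$, and we put $\theta=\delta/16$. Constants depend only on $F$ and $\delta$. Until the last step, $t\ge0$ and $d\in C_c^\infty$.

In the region $t\ge\jb x$, write $t=\rho\cosh y$ and $x=\rho\sinh y$, with $\rho\ge1$. A prime denotes $\D_\rho$, and $\xi$ is the Fourier variable dual to $y$. Put
\[
\mu=\rho^{-1/2},\qquad u=\mu v,\qquad \Lambda=(1-\rho^{-2}\D_y^2)^{1/2}.
\]
The equation becomes
\begin{equation}\label{v}
v''+\Lambda^2v+G(\rho,v)=0,\qquad G(\rho,v)=\frac{v}{4\rho^2}+\mu^{-1}F(\mu v).
\end{equation}
To a function $w$ we associate the vector $W=(W_+,W_-)=\frac12(\Lambda w-iw',\Lambda w+iw')$. Then
\[
w=\ell W:=\Lambda^{-1}(W_++W_-),\qquad w'=i(W_+-W_-),
\]
and $\NO W_{H^k}$ is equivalent to $\NO w_{H^k}+\NO{w'}_{H^k}+\rho^{-1}\NO{w_y}_{H^k}$. Let $U$ be the vector associated with $v$, and let $\sigma=\operatorname{diag}(1,-1)$ and $\ee=(1,-1)$. Since $\Lambda'=-(\Lambda^2-1)/(\rho\Lambda)$, equation \eqref{v} is equivalent to
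\begin{equation}\label{U}
U'=\mc LU+\tfrac i2G(\rho,\ell U)\ee,\qquad
\mc L=i\Lambda\sigma+\mc D,\qquad
\mc D=-\frac{1-\Lambda^{-2}}{2\rho}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{equation}
Its linearization is
\begin{equation}\label{lin}
W'=(\mc L+\mc V)W,\qquad \mc VW=\tfrac i2\,\D_vG(\rho,v)\,(\ell W)\ee .
\end{equation}

The operator $i\Lambda\sigma$ generates a unitary evolution on each $H^k$, and $\mc D$ is bounded. So \eqref{U} is locally well posed in $H^2$, and its solution continues as long as its $H^2$ norm is bounded. Along such a solution, \eqref{lin} is well posed in $L^2$ and in $H^1$. The data on $\rho=1$ come from the next lemma, which is proved in the appendix.

\begin{lemma}\label{ext}
Let $\Omega=\{0\le t\le\jb x\}$, with time slices $\Omega_t$. If $\varepsilon=\NO d_X$ is small, there is a solution $u\in C^7(\Omega)$ with $u[0]=d$ such that
\[
\NO{(u,\D_tu,\D_xu)}_{L^2(\Omega_t)}+\jb t^2\NO u_{L^\infty(\Omega_t)}\le C\varepsilon\qquad(t\ge0).
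\]
On $\rho=1$, the vector associated with $\rho^{1/2}u$ is $O(\varepsilon)$ in $H^2$, and the vectors associated with $\rho^{1/2}(\D_t\pm\D_x)u$ are $O(\varepsilon)$ in $H^1$.
\end{lemma}

We record some facts about multipliers. From now on $\NO\cdot$ is the norm of $L^2(\dd y)$ or the corresponding operator norm. The part $i\Lambda\sigma$ of $\mc L$ is skew-adjoint and $\mc D$ is nonpositive, so $\mc L$ does not increase $\NO\cdot$. Since $\Lambda-1\le|\xi|/\rho$,
\begin{equation}\label{near}
\NO{(\mc L-i\sigma)W}+\NO{\ell W-W_+-W_-}+\rho\NO{\mc DW}\le C\rho^{-1}\NO{W_y}.
\end{equation}
For a Lipschitz multiplier $m(\xi)$ and a function $g(y)$, the commutator has Fourier kernel $(m(\xi)-m(\xi_1))\hat g(\xi-\xi_1)$. Young's inequality gives
\begin{equation}\label{comm}
\NO{[m,g]}\le C\operatorname{Lip}(m)\NO{\xi\hat g}_{L^1}\le C\operatorname{Lip}(m)\NO g_{H^2}.
\end{equation}
Let $\mc M$ be the algebra of rational functions of $\Lambda$ that are bounded for $\Lambda\in[1,\infty)$. Each $m\in\mc M$ satisfies $|\D_\xi m|+|\D_\rho m|\le C/\rho$. Also $|\D_\xi\Lambda|\le\min(\rho^{-1},|\xi|\rho^{-2})$.

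We argue by continuity. Suppose that $U$ solves \eqref{U} on $[1,\rho_*)$ and that
\begin{equation}\label{boot}
\NO{U(\rho)}_{H^2}\le\eta\rho^\delta\qquad(1\le\rho<\rho_*),
\end{equation}
where $\eta$ is small in terms of $F$ and $\delta$. No constant below depends on $\eta$ or $\rho_*$.

\subsection{Algebraic calculations}

We perform two normal forms. The first is pointwise in $y$ and concerns $\zeta=\frac12(v-iv',v+iv')$.

\begin{lemma}\label{ode}
There are homogeneous polynomial maps $p_2,p_3:\C^2\to\C^2$ of degrees $2$ and $3$, and constants $\gamma_\pm$, all depending only on $F$, such that $z=\zeta+\mu p_2(\zeta)+\mu^2p_3(\zeta)$ satisfies
\begin{equation}\label{z}
z_\pm'=\pm iz_\pm+\gamma_\pm\rho^{-1}(z_+z_-)z_\pm+O(\eta\rho^{-3/2+4\delta})\quad\text{in }L^2\cap L^\infty .
\end{equation}
Moreover,
\begin{equation}\label{zb}
\NO z_{H^2}\le C\eta\rho^\delta,\qquad |z_+z_-|\le C\eta^2,\qquad
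\NO z_{L^2\cap L^\infty}+\NO\zeta_{L^2\cap L^\infty}\le C\eta\rho^{C\eta^2}.
\end{equation}
If $\rho_*=\infty$, then $z_+z_-=J(y)+O(\eta^2\rho^{-2/5})$ uniformly in $y$, for some function $J$.
\end{lemma}

\begin{proof}
By \eqref{boot}, $\NO\zeta_{H^2}\le C\eta\rho^\delta$. This gives the first bound in \eqref{zb}, and $z-\zeta=O(\eta^2\rho^{-1/2+2\delta})$ in $L^2\cap L^\infty$. By the Cauchy--Schwarz inequality in $\xi$,
\[
\NO{v_{yy}}_{L^\infty}\le C\NO{\Lambda^{-1}}_{L^2(\mathrm d\xi)}\NO{U_{yy}}\le C\eta\rho^{1/2+\delta}.
\]
Hence \eqref{v} gives, in $L^2\cap L^\infty$,
\begin{equation}\label{osc}
v''+v+c_2\mu v^2+c_3\mu^2v^3=O(\eta\rho^{-3/2+4\delta}).
\end{equation}
Up to the same error, $\zeta'=i\sigma\zeta+\frac i2(c_2\mu v^2+c_3\mu^2v^3)\ee$, with $v=\zeta_++\zeta_-$.

The operator $p\mapsto Dp(\zeta)\,i\sigma\zeta-i\sigma p(\zeta)$ multiplies a monomial $\zeta_+^j\zeta_-^k$ in the component $\pm$ by $i(j-k\mp1)$. It is invertible on quadratic maps. On cubic maps its kernel is spanned by $(\zeta_+^2\zeta_-,0)$ and $(0,\zeta_+\zeta_-^2)$. We choose $p_2$ to cancel the terms of order $\mu$, and then $p_3$ to cancel all terms of order $\mu^2$ except these two. In these two we replace $\zeta$ by $z$. Each remaining term contains $\mu'$, or contains the error in \eqref{osc}, or is $\mu^k$ times a monomial of degree $k+1$ with $k\ge3$. This proves \eqref{z}.

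Next let $h=(v')^2+v^2+\frac23c_2\mu v^3+\frac12c_3\mu^2v^4$, with no complex conjugation. By \eqref{osc}, $|h'|\le C\eta^2\rho^{-3/2+5\delta}$. Since $4\zeta_+\zeta_-=(v')^2+v^2$, we have $|h-4z_+z_-|\le C\eta^3\rho^{-1/2+3\delta}$. Both assertions on $z_+z_-$ follow. Gronwall's lemma applied to \eqref{z} for each $y$ then gives the last bound in \eqref{zb}.
\end{proof}

The second normal form concerns the linearized equation. Products such as $z_+^2m$ denote the multiplier $m$ followed by multiplication by the function.

\begin{lemma}\label{nf}
There are operators $K(\rho)$ with $\NO K\le1/2$, and $m_1,\dots,m_4\in\mc M$, such that if $W$ is an $H^1$ solution of \eqref{lin}, then $Y=(I+K)W$ satisfies
\begin{equation}\label{Y}
Y'=(\mc L+\mc W)Y+O(\rho^{-7/5}\NO Y)\ \text{ in }L^2,\qquad
\mc W=\frac1\rho\begin{pmatrix}z_+z_-m_1&z_+^2m_2\\ z_-^2m_3&z_+z_-m_4\end{pmatrix}.
\end{equation}
\end{lemma}

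\begin{proof}
Write $\equiv$ for equality up to an operator of norm $O(\rho^{-7/5})$. Say that an operator has \emph{degree} $l$ if it is a sum of terms $\mu^lz_+^jz_-^kM$, where $j+k=l$ and $M$ is a $2\times2$ matrix over $\mc M$. Its norm is then $O(\eta\rho^{-l/2+l\delta})$. We have
\[
\D_vG=2c_2\mu v+3c_3\mu^2v^2+O(\rho^{-3/2+3\delta}),\qquad \zeta=z-\mu p_2(z)+O(\mu^2|\zeta|^3).
\]
Therefore $\mc V\equiv\mc V_1+\mc V_2$, with $\mc V_l$ of degree $l$.

Consider $K_0=\mu^lz_+^jz_-^kM$ with $l=j+k\in\{1,2\}$. We claim that
\begin{equation}\label{homol}
K_0'+[K_0,\mc L]\equiv i\mu^lz_+^jz_-^k
\begin{pmatrix}(j-k)M_{++}&(j-k-2\Lambda)M_{+-}\\(j-k+2\Lambda)M_{-+}&(j-k)M_{--}\end{pmatrix}.
\end{equation}
Indeed, the omitted terms come from $\mu'$, from $\D_\rho M$, from $z_\pm'\mp iz_\pm$, from $[\Lambda,z_+^jz_-^k]$ and from $[K_0,\mc D]$. By \eqref{comm}, \eqref{z} and \eqref{zb}, each is $O(\rho^{-l/2-1+l\delta})$.

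For $l=1$ we have $j-k=\pm1$, so the four factors in \eqref{homol} have reciprocals in $\mc M$. Hence there is $K_1$ of degree $1$ with $K_1'+[K_1,\mc L]\equiv-\mc V_1$. By \eqref{comm}, $\mc V_2+K_1\mc V_1$ is equivalent to an operator of degree $2$. For $l=2$, the only factors without a reciprocal in $\mc M$ are the diagonal ones for $z_+z_-$, the factor $2-2\Lambda$ for $z_+^2$, and the factor $2\Lambda-2$ for $z_-^2$. So there is $K_2$ of degree $2$ such that
\[
K_2'+[K_2,\mc L]+\mc V_2+K_1\mc V_1\equiv\mc W,
\]
with $\mc W$ of the stated form. Put $K=K_1+K_2$. Then $\NO K\le C\eta\le1/2$, and
\[
Y'-(\mc L+\mc W)Y=\bigl(K'+[K,\mc L]+\mc V+K\mc V-\mc W-\mc WK\bigr)W.
\]
Products of total degree at least $3$ are $O(\rho^{-3/2+3\delta})$, so the operator in parentheses is $\equiv0$.
\end{proof}

\subsection{Analytic study}

The diagonal entries of $\mc W$ are $O(\eta^2/\rho)$, but the other two may be larger by a power of $\rho$. The next proposition is the central estimate.

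\begin{prop}\label{L2}
Under \eqref{boot}, every solution of \eqref{lin} satisfies
\[
\NO{W(\rho)}\le C\rho^\theta\NO{W(r)}\qquad(1\le r\le\rho<\rho_*).
\]
\end{prop}

\begin{proof}
By density and Lemma \ref{nf}, it suffices to prove this for $H^1$ solutions $Y$ of \eqref{Y}. We first work on an interval $\tau\le\rho\le\tau^{9/8}$, with $\tau\ge2$ and $\rho<\rho_*$. Put
\[
\nu=\tau^{3/4},\qquad \mc B(\rho)=\NO{Y(\tau)}+\int_\tau^\rho r^{-6/5}\NO{Y(r)}\dd r,
\]
and note that $\rho^{2/3}\le\nu\le\rho^{3/4}$. Let $\chi(\xi)=\min(1,\max(0,2-|\xi|/\nu))$, and split $Y$ into $Y^\flat=\chi Y$ and $Y^\sharp=Y-Y^\flat$. The multiplier $\chi$ commutes with $\mc L$, and $\NO{[\chi,\mc W]}\le C\rho^{-5/3+2\delta}$ by \eqref{comm}. So $Y^\flat$ and $Y^\sharp$ both satisfy \eqref{Y}, with the error still bounded by $C\rho^{-7/5}\NO Y$.

\medskip\noindent\emph{High frequencies.}
For $|\xi|\ge\nu$ we have $\Lambda-1\ge\nu^2/(3\rho^2)\ge\rho^{-2/3}/3$. Define
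\[
n_\nu=\frac{\mathbf 1_{|\xi|\ge\nu}}{2i(\Lambda-1)},\qquad
K^\sharp=\frac1\rho\begin{pmatrix}0&z_+^2m_2n_\nu\\-z_-^2m_3n_\nu&0\end{pmatrix}.
\]
Then $|n_\nu|+\rho|\D_\rho n_\nu|\le C\rho^{2/3}$, and $\NO{K^\sharp}\le C\eta^2\rho^{-1/3+2\delta}\le1/2$. Let $\mc W_0$ be the diagonal part of $\mc W$. The computation \eqref{homol} does not require commuting $M$ with a function, so it applies here, with errors larger by the factor $\rho^{2/3}$:
\[
(K^\sharp)'+[K^\sharp,\mc L]=-(\mc W-\mc W_0)\mathbf 1_{|\xi|\ge\nu}+O(\rho^{-4/3+2\delta}).
\]
Also $\NO{K^\sharp}\NO{\mc W}\le C\rho^{-4/3+4\delta}$. Since $Y^\sharp$ has spectrum in $|\xi|\ge\nu$, the vector $\tilde Y=(I+K^\sharp)Y^\sharp$ satisfies
\[
\tilde Y'=(\mc L+\mc W_0)\tilde Y+O(\rho^{-5/4}\NO Y).
\]
As $\NO{\mc W_0}\le C\eta^2/\rho$, the energy inequality gives
\begin{equation}\label{high}
\NO{Y^\sharp(\rho)}\le C\rho^{C\eta^2}\mc B(\rho).
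\end{equation}

\medskip\noindent\emph{Low frequencies.}
Write $Y^\flat=(\alpha,\beta)$. Its spectrum lies in $|\xi|\le2\nu$, so $\NO{\mc DY^\flat}\le C\rho^{-5/4}\NO Y$ by \eqref{near}. On $Y^\flat$ we may replace $\Lambda$ by the multiplier $\Lambda_\flat(\xi)=\Lambda(\min(|\xi|,2\nu))$, whose Lipschitz constant is at most $2\nu/\rho^2\le2\rho^{-5/4}$.

Now introduce the products
\[
A=z_-\alpha,\qquad B=z_+\beta .
\]
By \eqref{comm}, $\NO{[m_j,z_\pm]}\le C\rho^{-1+\delta}$. The equation for $Y^\flat$ can therefore be written
\begin{equation}\label{ab}
\begin{aligned}
\alpha'&=i\Lambda_\flat\alpha+\rho^{-1}z_+(m_1A+m_2B)+O(\rho^{-5/4}\NO Y),\\
\beta'&=-i\Lambda_\flat\beta+\rho^{-1}z_-(m_3A+m_4B)+O(\rho^{-5/4}\NO Y).
\end{aligned}
\end{equation}
Multiply the first line by $z_-$ and the second by $z_+$. Using \eqref{z} and $\NO{[\Lambda_\flat,z_\pm]}\le C\rho^{-5/4+\delta}$, we find
\begin{align*}
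A'&=i(\Lambda_\flat-1)A+\rho^{-1}z_+z_-\bigl((m_1+\gamma_-)A+m_2B\bigr)+O(\rho^{-6/5}\NO Y),\\
B'&=-i(\Lambda_\flat-1)B+\rho^{-1}z_+z_-\bigl(m_3A+(m_4+\gamma_+)B\bigr)+O(\rho^{-6/5}\NO Y).
\end{align*}
In this system the amplitudes enter the main terms only through the bounded product $z_+z_-$. Hence, by \eqref{zb},
\[
\NO{A(\rho)}+\NO{B(\rho)}\le C\rho^{C\eta^2}\mc B(\rho).
\]
We insert this in \eqref{ab} and use \eqref{zb} again. Since $\eta\log\rho\le\rho^\eta$,
\begin{equation}\label{low}
\NO{Y^\flat(\rho)}\le C\bigl(1+\eta\rho^{C\eta^2}\log\rho\bigr)\mc B(\rho)\le C\rho^{C\eta}\mc B(\rho).
\end{equation}

\medskip\noindent\emph{Iteration.}
By \eqref{high} and \eqref{low}, $\NO{Y(\rho)}\le C\tau^{C\eta}\mc B(\rho)$. Gronwall's lemma contributes a factor $\exp(5C\tau^{C\eta-1/5})$, which is bounded when $C\eta\le1/5$. Thus
\begin{equation}\label{block}
\NO{Y(\rho)}\le C_1\tau^{C_1\eta}\NO{Y(\tau)}\qquad(\tau\le\rho\le\tau^{9/8}).
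\end{equation}
The evolution on $[1,2]$ is bounded, so we may assume that $r\ge2$. Put $\tau_j=r^{(9/8)^j}$, and let $k$ be the last index with $\tau_k\le\rho$. Then $\prod_{j\le k}\tau_j\le\rho^9$ and $(9/8)^k\le\log\rho/\log2$. Applying \eqref{block} $k+1$ times gives
\[
\NO{Y(\rho)}\le C_1^{k+1}\rho^{9C_1\eta}\NO{Y(r)}\le C(\log\rho)^C\rho^{9C_1\eta}\NO{Y(r)}.
\]
It remains to take $9C_1\eta\le\theta/2$.
\end{proof}

\begin{prop}\label{H1}
Under \eqref{boot}, every $H^1$ solution of \eqref{lin} satisfies
\[
\NO{W(\rho)}_{H^1}\le C\rho^{3\delta/4}\NO{W(1)}_{H^1}.
\]
\end{prop}

\begin{proof}
Let $\NO{W(1)}_{H^1}=1$. Proposition \ref{L2} applies to $W$ and to $U_y$, which solves \eqref{lin}. Together with \eqref{boot}, \eqref{zb} and $\NO g_{L^\infty}^2\le\NO g\NO{g_y}$, it gives
\begin{equation}\label{known}
\NO W+\NO v_{L^\infty}\le C\rho^\theta,\qquad \NO{\zeta_y}_{L^\infty}\le C\rho^{(\delta+\theta)/2},\qquad \NO{\mc V}\le C\mu\rho^\theta .
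\end{equation}
The derivative $W_y$ solves \eqref{lin}, in Duhamel form, with the source
\[
\Phi=\tfrac i2\mu F''(\mu v)\,v_y\,(\ell W)\ee .
\]
Write $\approx$ for equality up to an error whose $L^2$ norm is at most a constant times
\[
E(\rho)=\rho^{-1+\delta/2+3\theta}+\rho^{-7/5}\NO{W(\rho)}_{H^1}.
\]
By \eqref{near} and \eqref{known}, $\Phi\approx\mu Q_0(\zeta_y,W)$, where $Q_0(a,a')=ic_2(a_++a_-)(a'_++a'_-)\ee$. A sum of three numbers $\pm1$ is never zero. So there is a bilinear map $Q:\C^2\times\C^2\to\C^2$ with
\[
Q(i\sigma a,a')+Q(a,i\sigma a')-i\sigma Q(a,a')=Q_0(a,a').
\]

Put $\Theta=\mu Q(\zeta_y,W)$. To differentiate it, we use
\[
\zeta_y'-i\sigma\zeta_y=\tfrac i2\bigl(\D_vG\,v_y-\rho^{-2}v_{yyy}\bigr)\ee,\qquad
\NO{W'-i\sigma W}\le C\rho^{-1}\NO{W_y}+C\mu\rho^{2\theta}.
\]
The term $\D_vG\,v_y$ is $O(\mu\rho^{\delta/2+3\theta/2})$ in $L^\infty$, and we pair it with $\NO W$. The term $\rho^{-2}v_{yyy}$ is $O(\rho^{-1+\delta})$ in $L^2$, and we pair it with $\NO W_{L^\infty}\le\NO W_{H^1}$. We pair $W'-i\sigma W$ with $\NO{\zeta_y}_{L^\infty}$. The term containing $\mu'$ is also $\approx0$. Hence $\Theta'-i\sigma\Theta\approx\mu Q_0(\zeta_y,W)$.

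Moreover $\NO{\Theta_y}\le C\mu\rho^\delta\NO W_{H^1}$, so $(\mc L-i\sigma)\Theta\approx0$ by \eqref{near}. By \eqref{known}, $\mc V\Theta\approx0$ and $\NO\Theta\le C$. Therefore $W_y-\Theta$ solves \eqref{lin} with a source of size $O(E)$. Duhamel's formula and Proposition \ref{L2} give
\[
\NO{W(\rho)}_{H^1}\le C\rho^{\delta/2+4\theta}+C\rho^\theta\int_1^\rho r^{-7/5}\NO{W(r)}_{H^1}\dd r .
\]
Since $\delta/2+4\theta=3\delta/4$, Gronwall's lemma shows that $\rho^{-3\delta/4}\NO W_{H^1}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We first close the continuity argument. Under \eqref{boot}, Proposition \ref{H1} gives $\NO{U_y}_{H^1}\le C\eta\rho^{3\delta/4}$, and \eqref{zb} gives $\NO U\le C(\NO\zeta+\rho^{-1}\NO{v_y})\le C\eta\rho^\theta$. Hence
\[
\NO{U(\rho)}_{H^2}\le C_2\eta\rho^{3\delta/4}.
\]
Choose $\rho_1\ge1$ with $C_2\rho_1^{-\delta/4}\le1/2$. By Lemma \ref{ext} and the local theory, for small $\varepsilon$ the solution exists on $[1,\rho_1]$ and satisfies $\NO U_{H^2}\le C_3\varepsilon$ there. Take $\eta=2C_3\varepsilon$. Then \eqref{boot} implies the same inequality with $\eta/2$, both for $\rho\le\rho_1$ and for $\rho\ge\rho_1$. So $U$ is global and \eqref{boot} holds with $\rho_*=\infty$.

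We have $v\in C(H^3)\cap C^1(H^2)\cap C^2(H^1)$, so $v$ is of class $C^2$. The solutions on the two sides of the hyperboloid $\rho=1$ have the same Cauchy data there. They therefore form a bounded $C^2$ solution $u$ on $t\ge0$. By uniqueness in backward light cones, $u$ agrees with the maximal $\mc E^1$ solution. The latter is bounded, hence global.

In $\Omega$, the bounds needed for \eqref{decay} are given by Lemma \ref{ext}. For $\rho\ge1$, consider $w_\pm=\rho^{1/2}(\D_t\pm\D_x)u$. These functions have locally finite energy and solve $w''+\Lambda^2w+\D_vG\,w=0$. This is a hyperbolic differential equation, so by finite speed of propagation they agree with its finite energy solutions having the same data. Lemma \ref{ext}, Proposition \ref{H1} and the Sobolev inequality give
\[
|w_\pm|+|w_\pm'|+\rho^{-1}|\D_yw_\pm|\le C\varepsilon\rho^\delta .
\]
Thus $|u|+|\D_tu|+|\D_xu|\le C\varepsilon t^\delta\rho^{-1/2}$. Since $\int_{|x|<t}\rho^{-1}\dd x=\pi$, the $\mc H^1$ bound follows.

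For the pointwise bound, note that $\D_t\pm\D_x=e^{\mp y}(\D_\rho\pm\rho^{-1}\D_y)$. For either sign,
\[
u+F(u)=-\Box u=-e^{\mp y}(\D_\rho\pm\rho^{-1}\D_y)(\mu w_\mp).
\]
Since $u$ is small, $|u|\le2|u+F(u)|\le C\varepsilon e^{-|y|}\rho^{-1/2+\delta}$. As $t\le\rho e^{|y|}$, this is at most $C\varepsilon t^{-1/2+\delta}$.

Finally, approximate a general $d\in X$ by data in $C_c^\infty$. The corresponding solutions are uniformly bounded, so by the energy inequality they converge in $\mc E^1([0,T])$ for every $T$. The limit is the solution with data $d$, and it satisfies \eqref{decay}. Negative times follow by time reversal.
\end{proof}

\subsection{Necessity of the loss}

\begin{proof}[Proof of Proposition \ref{sharp}]
Apply the preceding results to $u=\lambda\varphi$, with $F=u^2$ and $\lambda$ in a small disc, so that $\eta=O(|\lambda|)$. In Lemma \ref{ode} we have
\[
p_2=\bigl(-\tfrac12\zeta_+^2+\zeta_+\zeta_-+\tfrac16\zeta_-^2,\ \tfrac16\zeta_+^2+\zeta_+\zeta_--\tfrac12\zeta_-^2\bigr).
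\]
The resonant part of $\frac i2(\zeta_++\zeta_-)^2Dp_2(\zeta)\ee$ gives $\gamma_\pm=\mp5i/3$. Hence
\[
z_\pm'=\pm i\Bigl(1-\frac{5J}{3\rho}\Bigr)z_\pm+O(\eta\rho^{-4/3}),\qquad J=O(|\lambda|^2).
\]
Integrating, we get, uniformly in $y$ and $\lambda$,
\begin{equation}\label{asym}
e^{\mp i\rho}\rho^{\pm5iJ/3}z_\pm=a_\pm(y,\lambda)+O(\eta\rho^{-1/4}),\qquad J=a_+a_- .
\end{equation}
By Lemma \ref{holo} with $q=2$ and time reversed, $z$ is holomorphic in $\lambda$. The uniform limits $J$ and $a_\pm$ are therefore holomorphic in $\lambda$ and continuous in $y$.

Differentiate \eqref{asym} at $\lambda=0$, and put $a^0_\pm=\D_\lambda a_\pm(\cdot,0)$. The free wave with data $d=(f,g)$ is real, so $a^0_-=\overline{a^0_+}$, and along each ray this wave equals $2\rho^{-1/2}\operatorname{Re}(e^{i\rho}a_+^0(y))+o(\rho^{-1/2})$. Comparison with the stationary phase formula gives
\[
a_+^0(y)=(8\pi)^{-1/2}e^{i\pi/4}\bigl(\jb k\hat f(k)-i\hat g(k)\bigr),\qquad k=-\sinh y .
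\]
Since $f$ and $g$ are real and not both zero, $a_+^0(y_0)\ne0$ for some $y_0$.

Now $J(y_0)=\lambda^2|a^0_+(y_0)|^2+O(|\lambda|^3)$ has positive imaginary part for $\lambda=re^{i\pi/4}$ and $r$ small. On a compact interval around $y_0$ we then have $a_+\ne0$ and $\frac53\operatorname{Im}J\ge2\gamma$ for some $\gamma>0$. On this interval, \eqref{asym} shows that $z_-\to0$ and that $|z_+|$ is at least a constant times $\rho^{2\gamma}$. Since $v=z_++z_-+o(1)$, we find that $|\varphi(t,x)|$ is at least a constant times $t^{-1/2+2\gamma}$ on an interval of length comparable to $t$. Both lower bounds follow.

If either estimate of Theorem \ref{main}(iii) held with $\delta=0$, summing the series would give the corresponding bound for $\varphi_\lambda$ for all small $\lambda$. After reversing time, this contradicts what we have just proved.
\end{proof}

\appendix
\section{Appendix: The region below the hyperboloid}

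We prove Lemma \ref{ext} by a weighted energy estimate, of the kind used outside a light cone in \cite{KWY}. Let $L=x\D_t+t\D_x$. Let $Z^I$ range over the words in $\D_t,\D_x,L$, all of which commute with $P$, and put $|w|_k=\sum_{|I|\le k}|Z^Iw|$. The weight $\varpi=1+\jb x-t$ is at least $1$ in $\Omega$. For smooth $w$, compactly supported in $x$ on bounded time intervals, define
\begin{align*}
E(w,t)&=\sum_{|I|\le7}\int_{\Omega_t}\varpi^4\bigl(|\D_tZ^Iw|^2+|\D_xZ^Iw|^2+|Z^Iw|^2\bigr)\dd x,\\
[w]&=\sup_\Omega\bigl(\jb t^2|w|_3+\varpi\jb t|w|_5\bigr),\\
\NO w_{\mc Y}&=\sup_{t\ge0}E(w,t)^{1/2}+\Bigl(\int_\R|w|_7^2(\jb x,x)\dd x\Bigr)^{1/2}+[w],\\
\NO w_{\mc Z}&=\int_0^\infty\NO{\varpi^2|w|_7}_{L^2(\Omega_t)}\dd t+[w].
\end{align*}

\begin{lemma}\label{extlin}
We have $\NO w_{\mc Y}\le C\bigl(E(w,0)^{1/2}+\NO{Pw}_{\mc Z}\bigr)$.
\end{lemma}

\begin{proof}
Put $e_0=|w_t|^2+|w_x|^2+|w|^2$ and $e_1=2\operatorname{Re}(\overline{w_t}w_x)$. Since $\varpi_t=-1$ and $|\varpi_x|\le1$,
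\[
\D_t(\varpi^4e_0)-\D_x(\varpi^4e_1)\le2\varpi^4\operatorname{Re}(\overline{w_t}Pw).
\]
The flux through $t=\jb x$ has density $e_0+x\jb x^{-1}e_1\ge|w|^2$. Integrating over $\Omega\cap\{t\le T\}$, with $Z^Iw$ in place of $w$, bounds the first two terms of $\NO w_{\mc Y}$. Each $\Omega_t$ is a line or a pair of half-lines, so the Sobolev inequality also gives $\varpi^2|w|_7\le CE(w,t)^{1/2}$.

In $\Omega$ we have $\bigl||x|-t\bigr|\le\varpi$. Furthermore,
\[
t(\D_t\pm\D_x)=\pm L+(t\mp x)\D_t,\qquad \Box=(\D_t\pm\D_x)(\D_t\mp\D_x).
\]
Choosing the sign to be that of $x$, we get $|\Box w|\le C\varpi\jb t^{-1}|w|_2$. Since $w=Pw-\Box w$,
\[
|w|_k\le C\varpi\jb t^{-1}|w|_{k+2}+|Pw|_k .
\]
Using this for $k=5$ and then for $k=3$ bounds $[w]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
When at most seven vector fields fall on a product, at most one factor receives more than three of them. Since $\jb t^{-2}$ is integrable, it follows that on the unit ball of $\mc Y$
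\begin{equation}\label{prod}
\NO{F(w_1)-F(w_2)}_{\mc Z}\le C\bigl(\NO{w_1}_{\mc Y}+\NO{w_2}_{\mc Y}\bigr)\NO{w_1-w_2}_{\mc Y}.
\end{equation}
Let $u_0$ be the free wave with data $d$, and define $u_{k+1}$ on $t\ge0$ by $Pu_{k+1}=-F(u_k)$ and $u_{k+1}[0]=d$. These functions are smooth, with compact support in $x$ on bounded time intervals.

By induction, the time derivatives of $u_{k+1}-u_k$ of order at most $2k+1$ vanish at $t=0$. Hence $E(u_{k+1}-u_k,0)=0$ for $k\ge4$. The quantity $E(u_k,0)$ involves at most eight derivatives and a weight at most $\jb x^9$. For $k\le4$, we eliminate the time derivatives by the equations and use that $H^j(\R)$ is an algebra for $j\ge1$. This gives $E(u_k,0)\le C\varepsilon^2$ for $k\le4$, and hence for all $k$.

For small $\varepsilon$, Lemma \ref{extlin} and \eqref{prod} now show that $\NO{u_k}_{\mc Y}\le C\varepsilon$, and that $\NO{u_{k+1}-u_k}_{\mc Y}\le\frac12\NO{u_k-u_{k-1}}_{\mc Y}$ for $k\ge4$. The limit $u\in C^7(\Omega)$ solves the equation and satisfies $\NO u_{\mc Y}\le C\varepsilon$. This contains the first estimate of the lemma.

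On $\rho=1$ we have $\D_y=L$, $\D_\rho=(\cosh y)^{-1}\D_t+(\tanh y)L$, and $\mathrm dy\le\mathrm dx$. Since $\D_\rho$ commutes with $\D_y$, the required norms on $\rho=1$ are bounded by $C(\int|u|_3^2(\jb x,x)\dd x)^{1/2}\le C\varepsilon$.
\end{proof}

\end{document}
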